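\documentclass[pra,onecolumn]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pac}{P_{\rm ac}}
\newcommand{\Kac}{K_{\rm ac}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\av}[1]{\big\langle\!\big\langle #1 \big\rangle\!\big\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Density Correlations in Cold Fermi Gases: Atomic Speckles at Arbitrary Strength of Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density correlations of a Fermi gas expanding in a random potential have been calculated for weak disorder, by decoupling disorder averages. We determine the local statistics of the gas in the Anderson model, at any fixed disorder and in any dimension. For a large cloud and at typical long times, we prove that the one-body density matrix of the extended (absolutely continuous) states is locally a function $f(H)$ of the disordered Hamiltonian, with $f$ independent of the local potential. Outside the trap this fixes the density correlations of every order, apart from the contribution of a possible singular continuous spectrum. Where single particles diffuse, $f$ is obtained explicitly. The exact pair correlation contains a reproducible speckle which survives for a large number of atoms. In three dimensions, to first order in $1/k_{\rm F}l$, its relative variance is at least $\pi/k_{\rm F}l$.
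\end{abstract}

\maketitle

\section{Introduction}

Waves scattered many times by a static random medium interfere, and their intensity varies irregularly in space. The statistics of these speckles is a classical subject, both for light and for electrons in disordered conductors \cite{akk}. In a degenerate Fermi gas many orthogonal waves are superimposed, and the Pauli principle adds correlations of its own. It is then less obvious what remains of the pattern.

Cold atoms released into a random potential allow one to study this question by imaging. Henseler and Shapiro \cite{hs} found that the density-density correlation function of a diffusing Fermi gas is an exchange hole, given by the square of the disorder-averaged one-body density matrix, and that the expansion does not magnify this hole. They assumed $k_{\rm F}l\gg1$, where $l$ is the mean free path, and decoupled averages of four wave functions into pairs. In that approximation the reproducible speckle of $N$ atoms has a relative variance of order $1/N$. Later work treated correlated potentials and the long-range correlations of a condensate \cite{beilin,cher,review}, again for weak disorder.

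Rigorous results on the Fermi gas concern the limit of vanishing disorder \cite{chen}, as do those of Refs.~\cite{esy,bdh} on a single particle. At fixed disorder, the relaxation of free fermions has been studied by numerical and heuristic methods \cite{zir,rah,lyd}, and quantum ergodicity of extended eigenfunctions is known on tree-like graphs \cite{as}. A recent preprint reports absolutely continuous spectrum on $\mathbb{Z}^d$, $d\ge3$ \cite{oai}. Another proposes a proof of single-particle diffusion in an energy interval in $d=3$, and leaves the intensities at individual sites open \cite{gao}.

In this paper we remove both the weak-disorder condition and the decoupling. We show that the extended part of the gas reaches local equilibrium in the actual random potential, starting from an essentially arbitrary state. This gives the correlation functions of all orders (Section~\ref{sec:gas}). The proof (Section~\ref{sec:proof}) makes no assumption about transport and does not use Refs.~\cite{oai,gao}. In Section~\ref{sec:diff} we add the assumption of single-particle diffusion, compute the local energy distribution, and compare with Ref.~\cite{hs}. We work on a lattice throughout, except for the final perturbative estimate.

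\section{Atomic speckles in an expanding Fermi gas}\label{sec:gas}

We consider noninteracting fermions on $\mathbb{Z}^d$, with $g_s$ spin components and the Hamiltonian ($\hbar=1$)
\begin{equation}
H=H_0+V,\qquad (H_0\psi)(x)=-\sum_{|e|=1}\psi(x+e).
\end{equation}
The $V_x$ are independent, with a common probability density $p\le p_\infty$ supported in an interval of length $W$. Nothing is assumed to be small. The disorder average is denoted by $\E$. We write $U_s=e^{-isH}$, $\alpha_s(A)=U_sAU_{-s}$ and $G(\zeta)=(H-\zeta)^{-1}$.

Each spin component starts in the same Slater determinant, or grand canonical state of an ideal gas, with one-body density matrix $0\le\gamma_0\le1$ and $\tr\gamma_0=N$. At time $s$ this matrix is $\gamma_s=\alpha_s(\gamma_0)$. In a given sample Wick's theorem yields
\begin{equation}\label{wick}
\langle :\!\hat n(x_1)\cdots\hat n(x_n)\!:\rangle
=\sum_{\pi}{\rm sgn}(\pi)\,g_s^{{\rm cyc}(\pi)}\prod_{i=1}^n\gamma_s(x_i,x_{\pi(i)}),
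\end{equation}
where ${\rm cyc}(\pi)$ is the number of cycles of the permutation $\pi$. The difficulty is to average such products over the disorder.

Let $\Pac$, $P_{\rm sc}$ and $P_{\rm pp}$ project on the absolutely continuous, singular continuous and localized states. Let $\mu_{xy}$ be the spectral measures of $H$, and $\rho_{xy}(E)=\pi^{-1}\im G_{xy}(E+i0)$ the densities of their absolutely continuous parts. The density of states is defined by $\E\mu_{00}=\nu(E)\,dE$, and $\nu_{\rm sc}=\E\langle0|P_{\rm sc}|0\rangle$. There is a nonrandom bounded set $\Sigma$ of extended energies such that, almost surely,
\begin{equation}\label{sigma}
\Pac=1_\Sigma(H),\qquad \rho_{xy}(E)\neq0\ \ \text{for all $x,y$ and almost all $E\in\Sigma$}.
\end{equation}
The set $\Sigma$ and the first identity are due to Jak\v{s}i\'c and Last \cite{jl}. A short proof of (\ref{sigma}) is included below.

We also need to measure how strongly a quantity depends on the potential. Let $V'$ be an independent copy of $V$, and let $\E'$ average over it. For a Hilbert-space-valued function $X(V)$, let $X^z$ be its value after $V_z$ is replaced by $V'_z$, and let $D_zX=X^z-X$. With $\E_z$ the average over $V_z$ alone, put
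\begin{equation}
\cN=\sum_z(1-\E_z),\qquad \cE(X)=(X,\cN X)=\tfrac12\sum_z\E|D_zX|^2 .
\end{equation}
Here $|\cdot|$ is the Hilbert space norm (Hilbert--Schmidt for matrices), and we write $\|X\|^2=\E|X|^2$. The operator $e^{-\epsilon\cN}$ averages over a resampling of each site with probability $1-e^{-\epsilon}$. These are standard tools in the theory of noise sensitivity \cite{bks,od}.

Consider now a sequence of experiments, each specified by an initial state, a cubic observation window $\Lambda$ and a duration $t$, such that
\begin{equation}\label{regime}
|\Lambda|\to\infty,\qquad t\to\infty,\qquad N\le{\rm const}\cdot|\Lambda|,\qquad \cE(\gamma_0)=o(t|\Lambda|).
\end{equation}
The last condition holds automatically for a clean trap, where $\gamma_0$ does not depend on $V$. No relation between $t$ and $|\Lambda|$ is then required. Choose a site $x\in\Lambda$ and a time $s\in[0,t]$ uniformly, and move $x$ to the origin. The average over $x$, $s$ and the disorder is denoted by $\av{\cdot}$. With entrywise convergence, the shifted pair $(V,\gamma_s)$ lies in a compact space, so its law converges along subsequences. We call any limit $(V,K)$ a local limit. It describes the neighborhood of a typical point at a typical time.

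\medskip\noindent{\bf Theorem.} {\it For every local limit there is a random function $f(E)\in[0,1]$, which vanishes outside $\Sigma$ and is independent of $V$, such that almost surely}
\begin{equation}\label{main}
\Pac K\Pac=f(H).
\end{equation}
{\it If the window is initially empty, $\E\,\tr(1_\Lambda\gamma_0)=o(|\Lambda|)$, then also}
\begin{equation}\label{main2}
\E|K_{xy}-f(H)_{xy}|^2\le4\nu_{\rm sc}.
\end{equation}

The Anderson model is expected to have no singular continuous spectrum. In that case $K=f(H)$ outside the trap. We use this form in the rest of this section; otherwise (\ref{main2}) bounds the error. Since (\ref{wick}) is a bounded continuous function of $\gamma_s$, all density correlations converge to (\ref{wick}) with $\gamma_s$ replaced by $f(H)$.

For a given $f$ the remaining average is over an ordinary realization of $V$. By the ergodic theorem it is also the average over a large region of a single sample. In general $f$ varies from one region to another. It is computed in Section~\ref{sec:diff}.

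Define, as in Ref.~\cite{hs},
\[
C(x,y)=\E\langle:\!\hat n(x)\hat n(y)\!:\rangle-\E\langle\hat n(x)\rangle\,\E\langle\hat n(y)\rangle,
\]
and put $F(x-y)=\E f(H)_{xy}$. For a given $f$ we obtain
\begin{equation}\label{C}
C(x,y)=-g_s|F(x-y)|^2+g_s^2\,{\rm Cov}\big(f(H)_{xx},f(H)_{yy}\big)-g_s\,{\rm Var}\,f(H)_{xy}.
\end{equation}
The first term is the result of Ref.~\cite{hs}, now with the exact average Green's function. The second is a reproducible speckle: the gas fills the local density of states, $\langle\hat n(x)\rangle=g_s\int f\rho_{xx}\,dE$. The third deepens the exchange hole. All three are quadratic in $f$, so that none is smaller than the others by a power of $N$.

The fluctuations of $f(H)$ can be bounded from below at any disorder. For covariant operators (those which follow the translations of $V$) put $\|B\|_*^2=\E\sum_y|B_{y0}|^2$. This norm comes from the trace per site. Write $f(H)=F+B$, where the convolution $F$ commutes with $H_0$. Then $[V,F]=-[H,B]$, and the spectrum of $H$ has width at most $4d+W$. Taking norms gives
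\begin{equation}\label{lower}
\sum_y{\rm Var}\,f(H)_{0y}\ \ge\ \frac{2\,{\rm Var}\,V_0}{(4d+W)^2}\sum_{y\ne0}|F(y)|^2 .
\end{equation}
In particular, the last term of (\ref{C}) vanishes identically only if $f(H)$ is a multiple of the identity.

The loss of rigidity predicted in Ref.~\cite{hs} also takes an exact form. Since $\sum_y|f(H)_{xy}|^2=f^2(H)_{xx}$, the quantum variance of the particle number $\hat N_R$ in a large region $R$ of one sample satisfies
\begin{equation}
\frac{\langle\Delta\hat N_R^2\rangle}{\langle\hat N_R\rangle}\ \to\ 1-\frac{\int f^2\nu\,dE}{\int f\nu\,dE}\ \ge\ 1-\sup f .
\end{equation}
It approaches the Poisson value as the gas becomes dilute.

\section{Local equilibrium of extended states: a resampling approach}\label{sec:proof}

The idea of the proof is as follows. Suppose that the state does not commute with the scattering matrix of a single site. Then the evolution keeps transferring its weight to functions of more and more of the $V_z$. The total weight is conserved, so there is a scale of $\cN$ at which this transfer nearly stops. The part of the state below this scale commutes with all the scattering matrices. The part above it turns out to be invisible to local measurements on extended states.

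Our local limits are modeled on the metastates of Ref.~\cite{aw}, and the use of a bounded production rate to obtain local equilibrium on Ref.~\cite{gpv}. A variation of the site energies that preserves their law is also used, in a different way, in Ref.~\cite{gao}. Below, $\lesssim$ hides constants that depend only on $d$, $p$ and the bound on $N/|\Lambda|$.

\step{(a) One-site perturbations.} If $V_z$ changes by $v$, then
\begin{equation}\label{rank1}
G^z_{xy}=G_{xy}-\frac{v\,G_{xz}G_{zy}}{1+vG_{zz}},\qquad
\int_{\mathbb R}dv\,\mu^z_{zz}(dE)=dE .
\end{equation}
The second identity is spectral averaging \cite{simon}. We also use the boundary uniqueness theorem: a ratio of bounded analytic functions in the upper half-plane, if not identically zero, has finite nonzero boundary values almost everywhere. This applies to $G_{xy}$. It is not identically zero, because all shortest paths from $x$ to $y$ contribute with the same sign to its expansion at infinity.

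Suppose that $\rho_{xx}(E)>0$ and $G_{xy}(E+i0)\ne0$. By (\ref{rank1}), $\im G^x_{xy}$ is a positive multiple of $\im G_{xy}+v\,\im(G_{xy}G^*_{xx})$, which vanishes for at most one $v$. The positivity of $\rho_{xx}$ does not depend on $v$. By Fubini's theorem, for almost all $(V,E)$ the condition $\rho_{xx}>0$ therefore implies $\rho_{xy}\neq0$, and hence $\rho_{yy}>0$. The event $\rho_{00}(E)>0$ is thus translation invariant. Let $\Sigma$ be the set of energies at which it has probability one; at almost all others it has probability zero.

For $E\in\Sigma$ one has $\int dv\,\rho^0_{00}(E)=1$. The absolutely continuous parts then exhaust the average in (\ref{rank1}), so that there is almost surely no singular spectrum on $\Sigma$. This proves (\ref{sigma}). Moreover, $\pi^{-1}\int_\Sigma\E\,\im G_{00}(E+i\eta)\,dE\to\int_\Sigma\nu\,dE=\int_\Sigma\E\rho_{00}\,dE$ as $\eta\to0$. Scheff\'e's lemma gives
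\begin{equation}\label{L1}
\int_\Sigma dE\;\E\,\big|\im G_{00}(E+i\eta)-\pi\rho_{00}(E)\big|\to0 .
\end{equation}

\step{(b) Sensitivity of the propagator.} Let $v_z=V'_z-V_z$, $P_z=|z\rangle\langle z|$, and $s\ge0$. Negative times are treated identically. Duhamel's formula gives, for $z\neq w$,
\begin{align}
D_zU_s&=-iv_z\int_0^s dr\,U^z_{s-r}P_zU_r ,\label{duh}\\
D_wD_zU_s&=-i\int_0^sdr\,U^{zw}_{s-r}\big(v_zP_zD_wU_r+v_wP_wD_zU_r\big).\nonumber
\end{align}
For any function $q(r)$ that does not depend on $V'_z$, spectral averaging and Plancherel's theorem yield
\[
\E'\Big|\int dr\,q(r)\,U^z_{s-r}|z\rangle\Big|^2
=\E'\!\int\mu^z_{zz}(dE)\Big|\int dr\,e^{iEr}q(r)\Big|^2\le2\pi p_\infty\int|q|^2dr .
\]
Put $c=2\pi W^2p_\infty$. For any vector $\psi$ that does not depend on the resampled values, it follows that
\begin{equation}\label{dwell}
\E'|(D_zU_s)\psi|^2\le c\int_0^s|(U_r\psi)(z)|^2dr ,
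\end{equation}
and therefore
\[
\sum_z\E'|(D_zU_s)\psi|^2\le cs|\psi|^2,\qquad
\sum_{z\ne w}\E'|(D_wD_zU_s)\psi|^2\le2c^2s^2|\psi|^2 .
\]
We insert these bounds into $\|\cN X\|^2=\cE(X)+\frac14\sum_{z\ne w}\|D_wD_zX\|^2$, using the product rules
\begin{align*}
D_z(UX)&=(D_zU)X+U^zD_zX,\\
D_wD_z(UX)&=(D_wD_zU)X+(D_zU)^wD_wX+(D_wU)^zD_zX+U^{zw}D_wD_zX .
\end{align*}
For $|s|\le T$ and $T\ge1$ this gives $\|(T+\cN)U_sX\|\lesssim\|(T+\cN)X\|$. Applying it to the columns of a Hilbert--Schmidt matrix $A$, and then to those of $(U_sA)^\dagger$, we obtain
\begin{equation}\label{level}
\|(T+\cN)\,\alpha_s(A)\|\lesssim\|(T+\cN)A\|,\qquad |s|\le T .
\end{equation}

\step{(c) An extended particle spends little time at any one site.} Write $G=G(E+i\eta)$. We call
\[
\limsup_{\eta\to0}\ \eta\int_\Sigma dE\;\E\sum_{z\in\mathcal Z}|G_{0z}|^2
\]
the weight of a random set of sites $\mathcal Z$, which may depend on $E$ and $\eta$. We claim that, for every $\theta>0$,
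\begin{equation}\label{trans}
\text{the set }\{z:|G_{0z}|^2>\theta\}\text{ has weight zero.}
\end{equation}

Introduce an absorber at the origin, $R=(H-iP_0-E-i\eta)^{-1}$, and put $\Gamma=R_{00}$. Then
\[
R_{0z}=\frac{G_{0z}}{1-iG_{00}},\qquad R_{zz}=G_{zz}+\frac{iG_{0z}^2}{1-iG_{00}},\qquad
D_z\Gamma=-\frac{v_zR_{0z}^2}{1+v_zR_{zz}} .
\]
We have $|\Gamma|\le1$, and the Ward identity $\eta\sum_z|G_{0z}|^2=\im G_{00}$ implies $\eta\sum_z|R_{0z}|^2\le1/4$.

Fix $\kappa>0$ and let $J_z$ be the indicator of $|D_z\Gamma|>\kappa$. For any complex $b$ and any $\epsilon>0$, the probability over $V'_z$ that $|1+v_zb|\le\epsilon$ is at most $4Wp_\infty\epsilon$. (For $\epsilon\le1/2$ the event requires $|b|\ge1/2W$; otherwise the bound is trivial.) Hence, for every $V$,
\begin{equation}\label{count}
\eta\sum_z\E'J_z\le B,\qquad B=W^2p_\infty/\kappa .
\end{equation}

Now resample each site with probability $\eta$. Let $\xi_z\in\{0,1\}$ mark the resampled sites, and call the new potential $\tilde V$. Let $\mathcal A$ be the event $|\Gamma(V)-\Gamma(\tilde V)|>\kappa/2$. For almost every $E$, $\Gamma$ converges in mean square as $\eta\to0$. Its limit can be approximated by functions of finitely many sites, so that ${\rm Prob}(\mathcal A)\to0$.

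If $\xi_z=J_z=1$, then either $\mathcal A$ occurs or $|\Gamma(V^z)-\Gamma(\tilde V)|>\kappa/2$. We bound the two contributions to $\E\sum_z\xi_zJ_z$ separately. Given $V$, the sum $\sum_z\xi_zJ_z$ consists of independent indicators and has mean at most $B$. The Cauchy--Schwarz inequality therefore controls the first contribution. In the second we interchange $V_z$ and $V'_z$. This leaves $J_z$ unchanged and turns the event into $\mathcal A$ with $\xi_z=0$, which does not involve $V'_z$. Using (\ref{count}) again, we find
\begin{equation}\label{Jzero}
\eta\sum_z\E J_z\le\sqrt{(B+B^2)\,{\rm Prob}(\mathcal A)}+\frac{B}{1-\eta}\,{\rm Prob}(\mathcal A)\ \to\ 0 .
\end{equation}

To deduce (\ref{trans}) we take $M\ge M_1$ and distinguish three classes of sites. We use the fact that $|v_z|\ge1/4p_\infty$ with probability at least $1/2$.

(i) Sites for which $|G_{00}|>M_1$ or $|G_{zz}|>M_1$. By the Ward identity and (\ref{L1}), the first condition has weight at most
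\[
b(M_1)=\pi\int_\Sigma dE\;\E\big[\rho_{00}\,1\{|G_{00}(E+i0)|\ge M_1\}\big],
\]
which tends to zero as $M_1\to\infty$. The second condition has the same weight, by translation invariance and $G_{0z}=G_{z0}$.

(ii) Other sites with $|G_{0z}|>M$. Resample $V_0$. By (\ref{rank1}), $|G_{0z}|\le(1+WM_1)|G^0_{0z}|$. With probability at least $1/2$ we also have $|G^0_{zz}|\ge M_2$, where $M_2=M^2/[4p_\infty(1+WM_1)]-M_1$. Since $G^0$ has the law of $G$, this class has weight at most $2(1+WM_1)^2\,b(M_2/2)$. This tends to zero as $M\to\infty$.

(iii) The remaining sites with $|G_{0z}|^2>\theta$. Here $|R_{0z}|^2\ge\theta/(1+M)^2$ and $|R_{zz}|\le M+M^2$. Hence $\E'J_z\ge1/2$ for a suitable $\kappa=\kappa(\theta,M)$. The weight is zero by (\ref{Jzero}) and dominated convergence, since the integrand over $E$ is at most $M_1$.

Letting $M\to\infty$ and then $M_1\to\infty$ proves (\ref{trans}).

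We next translate this into the time domain. Let $\varphi=h(H)|0\rangle$, with $h$ a real polynomial, and define the dwell time
\[
\tau(z)=\int_0^t|(U_{\pm r}\varphi)(z)|^2dr .
\]
The sign is immaterial, because $H$ and $\varphi$ are real. With $\eta=1/t$, Plancherel's theorem gives $\tau(z)\lesssim\int dE\,|(G\varphi)(z)|^2$. Write $G\varphi=h(E)1_\Sigma(E)\,G|0\rangle+\chi_E$. Then
\[
\frac{\eta}{\pi}\int dE\;\E|\chi_E|^2
=\int\!\!\int dE\,dE'\,\nu(E')\,\frac{\eta}{\pi}\,\frac{|h(E')-h(E)1_\Sigma(E)|^2}{(E-E')^2+\eta^2}
\ \to\ \int_{\Sigma^c}h^2\nu\,dE .
\]
Use (\ref{trans}) with a threshold so small that the energies at which $|G_{0z}|^2$ lies below it contribute at most $\theta/2$. We obtain $\tau(z)\le\theta/2+\beta_z$, with $\beta_z\ge0$ and $\limsup\eta\,\E\sum_z\beta_z\lesssim\int_{\Sigma^c}h^2\nu$. If $\tau(z)>\theta$, then $\tau(z)\le2\beta_z$. Therefore, for every $\theta>0$,
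\begin{equation}\label{tau}
\limsup_{t\to\infty}\frac1t\,\E\sum_z\tau(z)\,1\{\tau(z)>\theta\}\lesssim\int_{\Sigma^c}h^2\nu\,dE .
\end{equation}

\step{(d) Local matrix elements are stable under resampling.} We claim that, for any fixed $a>0$ and fixed $y,y'$,
\begin{equation}\label{stable}
\av{\,\big|\langle x+y|\Pac(\gamma_s-e^{-a\cN/t}\gamma_s)\Pac|x+y'\rangle\big|^2}\to0 .
\end{equation}
Choose a real polynomial $h$, with $|h|\le1$ on the spectrum and $\int|h-1_\Sigma|^2\nu\,dE\le\epsilon^2$. Put $\varphi=h(H)|x+y\rangle$, $\psi=h(H)|x+y'\rangle$ and $\Phi=\langle\varphi,\gamma_s\psi\rangle$. The two vectors depend only on a bounded number of sites, whose contribution to $\cE(\Phi)$ is bounded. For any other site $z$, writing $U=U_{-s}$,
\[
D_z\Phi=\langle(D_zU)\varphi,\gamma_0U\psi\rangle+\langle U^z\varphi,(D_z\gamma_0)U\psi\rangle+\langle\gamma_0^zU^z\varphi,(D_zU)\psi\rangle .
\]
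The square of the middle term, summed over $x$, is at most $|D_z\gamma_0|_\HS^2$. By (\ref{regime}) it contributes $o(t)$ to $\av{\cE(\Phi)}$. Interchanging $V_z$ and $V'_z$ brings the last term to the form of the first.

It remains to estimate $X_z=\langle\chi,(D_zU)\varphi\rangle$, where $\chi$ depends on $V$ only and $|\chi|\le1$. Duhamel's formula, with $U^z$ and $U$ in the order opposite to that in (\ref{duh}), gives
\[
|X_z|^2\le W^2\,\tau^z(z)\int_0^s|(U_r\chi)(z)|^2dr .
\]
Here $\tau^z$ is the dwell time of $\varphi$ in the resampled potential. The sites with $\tau^z(z)\le\theta$ thus contribute at most $W^2\theta t$ to $\sum_z|X_z|^2$. For the others we use $|X_z|\le|(D_zU)\varphi|$, interchange $V_z$ and $V'_z$, and apply (\ref{dwell}):
\[
\E\big[|X_z|^2\,1\{\tau^z(z)>\theta\}\big]\le c\,\E\big[\tau(z)\,1\{\tau(z)>\theta\}\big].
\]
Equation (\ref{tau}), followed by $\theta\to0$, gives $\limsup\av{\cE(\Phi)}/t\lesssim\epsilon^2$.

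Finally, $\|\Phi-e^{-a\cN/t}\Phi\|^2\le(a/t)\,\cE(\Phi)$. Also, $e^{-a\cN/t}\Phi$ differs from $\langle\varphi,(e^{-a\cN/t}\gamma_s)\psi\rangle$ by $O(1/t)$, which is the probability of resampling a site on which $\varphi$ or $\psi$ depends. Replacing $h(H)$ by $\Pac$ costs $O(\epsilon)$ in the mean square norm. Letting $\epsilon\to0$ proves (\ref{stable}).

\step{(e) A scale at which no weight is transferred.} Fix a large integer $M$. Since $\alpha_s$ is unitary on random Hilbert--Schmidt matrices, $\|\gamma_s\|^2\lesssim|\Lambda|$. The intervals $(T/M^2,MT]$, with $T=tM^{-3j}$ and $j=1,\dots,M$, are disjoint. For one of them, the component $\gamma^{\rm mid}_s$ with $\cN$ in that interval therefore satisfies
\[
\frac1t\int_0^{2t}\|\gamma_s^{\rm mid}\|^2ds\lesssim|\Lambda|/M .
\]
Fix this $T$. Let $\gamma_s^{\rm lo}$ and $\gamma_s^{\rm hi}$ be the components below and above the interval, and put $A_s=e^{-M\cN/T}\gamma_s$. Then $0\le A_s\le1$ and
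\[
\|A_s-\gamma_s^{\rm lo}\|\lesssim|\Lambda|^{1/2}/M+\|\gamma_s^{\rm mid}\|,\qquad
\cE(A_s)\lesssim T|\Lambda|/M,\qquad\|(T+\cN)A_s\|\lesssim T|\Lambda|^{1/2}.
\]

Let $\Pi$ project on $\cN\le\sqrt M\,T$, and let $0\le r\le T$. By (\ref{level}) and its adjoint, both $(1-\Pi)\alpha_r\gamma_s^{\rm lo}$ and $\Pi\alpha_r\gamma_s^{\rm hi}$ have norm $\lesssim(|\Lambda|/M)^{1/2}$. Applying $\Pi$ to $\gamma_{s+r}=\alpha_r\gamma_s$ shows that $\alpha_r\gamma_s^{\rm lo}$ equals $\gamma^{\rm lo}_{s+r}$, up to these terms and the middle components. Thus
\begin{equation}\label{follow}
\frac1t\int_0^t\|\alpha_rA_s-A_{s+r}\|^2ds\lesssim|\Lambda|/M .
\end{equation}

For $Y=\alpha_TA_s-A_{s+T}$, Eq.~(\ref{level}) gives $\cE(Y)\le\|Y\|\,\|\cN Y\|\lesssim T|\Lambda|^{1/2}\|Y\|$. By (\ref{follow}), the time average of $\cE(\alpha_TA_s)\le2\cE(Y)+2\cE(A_{s+T})$ is then $\lesssim T|\Lambda|/\sqrt M$. Since $(D_z\alpha_T)A_s=D_z(\alpha_TA_s)-\alpha_T^zD_zA_s$, we arrive at
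\begin{equation}\label{Hth}
\frac1t\int_0^tds\sum_z\|(D_z\alpha_T)A_s\|^2\lesssim T|\Lambda|/\sqrt M .
\end{equation}

\step{(f) Commutation with the scattering matrices.} We use the standard scattering theory of a rank-one perturbation \cite{yaf}. The wave operators of the pair $H$, $H^z$ exist and are complete. Hence the limit
\[
S_z=\lim_{r,r'\to\infty}U_rU^z_{-r-r'}U_{r'}
\]
exists strongly on the range of $\Pac$ and is unitary there. Let $\Pi_z$ project on the absolutely continuous part of the cyclic subspace of $|z\rangle$. On its orthogonal complement $S_z=1$, while on its range $S_z$ multiplies by the function of energy
\begin{equation}\label{S}
\exp\big\{2i\arg\big[G_{zz}(E+i0)+1/v_z\big]\big\}.
\end{equation}

Let $\varphi,\psi$ be measurable functions of $V$ with values in the range of $\Pac$ and norms at most one. Suppose that the spectral density of $\varphi$ is at most one. Then $\int dr\,|\langle U_r\varphi,\chi\rangle|^2\le2\pi|\chi|^2$ for every $\chi$. Summing over the columns of a matrix $Z$ gives
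\begin{equation}\label{kato}
\int dr\,|\langle U_r\varphi,ZU_r\psi\rangle|^2\le2\pi|Z|_\HS^2 .
\end{equation}
Translate $\varphi$ and $\psi$ to the site $x$, and take $Z=(D_x\alpha_T)A_s$. With $Q_r=U_rU^x_{-T}U_{T-r}$ we have
\[
\langle U_{T-r}\varphi,ZU_{T-r}\psi\rangle=\langle Q_r\varphi,\alpha_r(A_s)Q_r\psi\rangle-\langle\varphi,\alpha_r(A_s)\psi\rangle .
\]
As $T\to\infty$, $Q_r$ may be replaced by $S_x$ in the mean over $r\in[0,T]$ and over the disorder, uniformly in $x$. Put $\Delta(B)=\langle S_x\varphi,BS_x\psi\rangle-\langle\varphi,B\psi\rangle$. Equations (\ref{Hth}) and (\ref{kato}) give
\[
\limsup\ \frac1T\int_0^Tdr\,\av{|\Delta(\alpha_rA_s)|^2}\lesssim M^{-1/2}.
\]

We now make three replacements. First, $\alpha_rA_s$ is replaced by $A_{s+r}$, using (\ref{follow}). Second, $s+r$ is replaced by $s$, at a cost $O(T/t)=O(M^{-3})$. Third, $A_s$ is replaced by $\gamma_s$, using (\ref{stable}) with one of the finitely many values $a=M^{3j+1}$.

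For the first and third replacements, note that $\Delta(B)$ depends only on $\Pac B\Pac$. We may cut the four vectors off at a distance $R$ from $x$, so that only finitely many entries of this matrix occur. All the operators are bounded by one, so the truncation error vanishes as $R\to\infty$, uniformly along the sequence. Letting $M\to\infty$ and then $R\to\infty$, we conclude that
\[
\av{|\Delta(\gamma_s)|^2}\to0 .
\]

This passes to the local limit. Indeed, the law of $(V,V')$ is the same along the sequence, and measurable vectors can be approximated in mean square by continuous ones. The admissible vectors $n^{-1}1\{\rho_{yy}(H)\le n\}\Pac|y\rangle$, $n=1,2,\dots$, form a countable total set. Hence $\Kac=\Pac K\Pac$ commutes almost surely with $S_0$.

The law of $(V,K)$ is invariant under lattice translations and under $K\to\alpha_sK$, because $|\Lambda|$ and $t$ tend to infinity. In particular $\Kac$ commutes with every $S_z$, for almost every $V'_z$. On $\Sigma$ the angle in (\ref{S}) lies strictly between $0$ and $\pi$. Thus $\Pi_z$ is the spectral projection of $S_z$ off the eigenvalue $1$, and it commutes with $\Kac$. Furthermore, the angles for two different values of $v_z$ determine $G_{zz}(E+i0)$. On the range of $\Pi_z$, therefore, $\Kac$ commutes with every bounded function of $G_{zz}(E+i0)$.

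\step{(g) The limit is a function of energy.} Identify the range of $\Pi_0$ with $L^2(\Sigma,dE)$, and let $k$ be the restriction of $\Kac$ to it. Take bounded functions $u,u'$ supported in disjoint compact intervals. We show that
\begin{equation}\label{ces}
\lim_{T\to\infty}\frac1T\int_0^T|\langle e^{isE}u,k\,e^{isE}u'\rangle|^2ds=0 .
\end{equation}
Partition the complex plane into finitely many cells. Let $u_j,u'_j$ be the restrictions of $u,u'$ to the energies at which $G_{00}(E+i0)$ lies in cell $j$. By step (f), the matrix element in (\ref{ces}) equals $\sum_j\langle e^{isE}u_j,k\,e^{isE}u'_j\rangle$.

Let $\chi_T$ project in $L^2(\mathbb R)$ on superpositions of the functions $e^{irE}$ with $-T\le r\le2T$. Replacing $k$ by $k_T=k1_\Sigma\chi_T$ changes the sum by $o(1)$, uniformly in $s\in[0,T]$. Moreover $|k_T|^2_\HS\le3T|\Sigma|/2\pi$. In terms of the kernel of $k_T$ the sum is
\[
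\int d\omega\,e^{-is\omega}\int dE\;k_T(E,E-\omega)\sum_ju_j^*(E)\,u'_j(E-\omega).
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality, the upper limit in (\ref{ces}) is at most $3|\Sigma|\sup_\omega\beta(\omega)$, where
\[
\beta(\omega)=\sum_j\int dE\,|u_j(E)\,u'_j(E-\omega)|^2 .
\]
This function is continuous, and it is supported in a fixed compact set that excludes $\omega=0$. Under nested partitions that separate points, it decreases to an integral over the set where $G_{00}(E+i0)=G_{00}(E-\omega+i0)$. That set has measure zero by boundary uniqueness, since $G_{00}$ decays at infinity and cannot be periodic. Dini's theorem gives $\sup\beta\to0$, which proves (\ref{ces}).

Because the law of $(V,K)$ is stationary in time, (\ref{ces}) implies $\E|\langle u,ku'\rangle|^2=0$. Using a countable family of $u,u'$, we see that $k$ commutes with $H$ and is a multiplication operator. The same holds at every site, so that $\Kac|z\rangle=f_z(H)|z\rangle$ with $0\le f_z\le1_\Sigma$. The ranges of the $\Pi_z$ span that of $\Pac$, so $\Kac$ commutes with $H$. For any bounded $u$, self-adjointness then gives
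\[
\int uf_x\,\rho_{xy}\,dE=\langle x|u(H)\Kac|y\rangle=\int uf_y\,\rho_{xy}\,dE .
\]
By (\ref{sigma}) all the $f_z$ coincide with one function $f$, which proves (\ref{main}).

This function is invariant under translations of $(V,K)$. The conditional expectation, given $V$, of any bounded functional of $f$ is therefore translation invariant. It is constant because $V$ is ergodic. Thus $f$ is independent of $V$.

\step{(h) Localized states.} Let $1_{x,R}$ project on the ball of radius $R$ around $x$. Then
\[
\langle x|P_{\rm pp}\gamma_sP_{\rm pp}|x\rangle\le2\,\tr(1_{x,R}\gamma_0)+2\sup_r\big|(1-1_{x,R})U_rP_{\rm pp}|x\rangle\big|^2 .
\]
For an initially empty window the average of the first term tends to zero. The mean of the second vanishes as $R\to\infty$, since the orbit of a vector in the point subspace is precompact. As $K\ge0$, it follows that $KP_{\rm pp}=0$. Hence $K-f(H)=P_{\rm sc}K+\Pac KP_{\rm sc}$, which gives (\ref{main2}) and completes the proof.

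\section{Correlations in a diffusing gas}\label{sec:diff}

The theorem leaves $f$ to be determined by the transport. Suppose that single particles diffuse at energies in an open interval $I\subset\Sigma$, with a nonrandom diffusion coefficient $D(E)>0$. By this we mean that, for every smooth $u$ with compact support in $I$ and every bounded continuous $b$,
\begin{equation}\label{D}
\sum_yb(y/\sqrt s)\,|\langle y|U_su(H)|0\rangle|^2\ \to\ \int\mu_{00}(dE)\,|u(E)|^2\int d^dY\,b(Y)P_E(Y,1)
\end{equation}
in $L^1$ of the disorder as $s\to\infty$. Here $P_E(Y,s)=[4\pi D(E)s]^{-d/2}e^{-Y^2/4D(E)s}$. Theorem 1 of Ref.~\cite{gao} asserts (\ref{D}) in $d=3$, for small uniformly distributed disorder and an interval near the lower band edge. Its author describes the proof as awaiting independent verification, and we treat (\ref{D}) as a hypothesis.

Take a clean cubic trap $Q$ of side $L$, centered at the origin, with occupation numbers $n_0(\varepsilon_k)$. This may be a Fermi sea or a Fermi--Dirac distribution. Approximating $n_0$ by polynomials shows that $\gamma_0=1_QA1_Q+o(L^{d/2})$ in Hilbert--Schmidt norm, with $A=n_0(H_0)$. For $E\in\Sigma$ define $w(E)$ by
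\begin{equation}\label{w}
w(E)\,\nu(E)=\frac1\pi\int\frac{d^dk}{(2\pi)^d}\,n_0(\varepsilon_k)\,\im\bar G(k,E+i0),
\end{equation}
where $\bar G=\E G$ is the exact average Green's function, and set $w=0$ elsewhere. Let $\Lambda$ have side proportional to $L$, and let $t$ be proportional to $L^2$. We include the scaled position $X=x/L$ and time $\bar s=s/L^2$ in the local limit. We shall show that, on $I$,
\begin{equation}\label{f}
f(E)=w(E)\int_{[-1/2,\,1/2]^d}d^dY\,P_E(X-Y,\bar s).
\end{equation}

The group $\alpha_r$ is unitary for the norm $\|\cdot\|_*$. By von Neumann's ergodic theorem, $\bar A_T=T^{-1}\int_0^T\alpha_r(A)\,dr$ converges in this norm to a limit $\bar A_\infty$. To identify the limit, apply our theorem with $\Lambda=Q$ and with $t$ growing so slowly that the boundary is not felt. In that case the conditional mean of $K$, given $V$, is $\bar A_\infty$. Hence $\Pac\bar A_\infty\Pac$ is a nonrandom function of $H$. The quantities $\E\langle0|u(H)\alpha_r(A)|0\rangle$ do not depend on $r$, so this function is $w$.

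For a bounded covariant $B$ one has $\|B1_Q\|^2=L^d\|B\|_*^2$ and $\|[B,1_Q]\|^2=o(L^d)$. Consequently
\[
\Pac\Big(\frac1T\int_0^T\gamma_r\,dr\Big)\Pac=\sqrt w(H)\,1_Q\sqrt w(H)+Y_T,\qquad
\lim_{T\to\infty}\limsup_{L\to\infty}L^{-d}\|Y_T\|^2=0 .
\]
Apply $\alpha_s$, with $s=\bar sL^2$, and take the expectation value in the vector $u(H)|x\rangle$. The contribution of $Y_T$ is negligible in the mean square over $x\in\Lambda$.

On the left the local limit is $\int|u|^2f\rho_{00}\,dE$ for every $T$, because $f(H)$ is invariant under $\alpha_r$. On the right we have the probability of finding the packet $U_{-s}(u\sqrt w)(H)|x\rangle$ in $Q$. This is given by (\ref{D}), after complex conjugation and an approximation of $u\sqrt w$ by smooth functions in $L^2(\nu)$. Since $u$ is arbitrary and $\rho_{00}>0$, we obtain (\ref{f}).

The same argument applies to a gas prepared in the disordered trap with $A=n_0(H)$, where $n_0$ is smooth and compactly supported in $I$. Here $\cE(\gamma_0)=O(L^d)$, by (\ref{dwell}) and the Fourier representation of $n_0(H)$, and $w=n_0$. No other energies are populated. Thus $K=f(H)$ holds in this case with no assumption on the singular spectrum.

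Suppose now that (\ref{f}) covers all the populated extended energies. For $\bar s\gg1$ it reduces to $f(E)\simeq L^dw(E)P_E(x,s)$. The mean density $g_s\int f\nu\,dE$ is then the one written in Ref.~\cite{hs}. The prefactor $s^{-d/2}$ cancels from $C$ divided by the squared mean density, so that this ratio depends on the position and time only through $x^2/s$. The absence of magnification is therefore exact.

Let us finally evaluate the new speckle term for the three-dimensional white-noise potential of Ref.~\cite{hs}. Unlike the preceding results, this is an ordinary first-order calculation in the continuum approximation, and we claim no error bound for it. Let $\E V({\bf r})V({\bf r}')=\lambda\,\delta({\bf r}-{\bf r}')$, so that $l=\pi/m^2\lambda$. Insert the free Green's function $me^{ikr}/2\pi r$ into $\delta G=-G_0VG_0$. The relative density fluctuation is
\begin{equation}
\frac{\delta n({\bf r})}{\bar n}=-\frac{m}{2\pi}\int d^3r'\,\frac{V({\bf r}')}{|{\bf r}-{\bf r}'|^2}
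\Big\langle\frac{\sin2k|{\bf r}-{\bf r}'|}{k}\Big\rangle_f ,
\end{equation}
where $\langle\cdot\rangle_f$ averages over $k$ with the normalized weight $k^2f(k^2/2m)\,dk$. Its covariance is
\begin{equation}
C_0(\Delta r)=\frac1{2\pi l}\int_0^\infty dq\,\frac{\sin q\Delta r}{q\Delta r}
\Big\langle\frac1k\ln\Big|\frac{2k+q}{2k-q}\Big|\Big\rangle_f^2 .
\end{equation}
At coinciding points we use $\int_0^\infty r^{-2}\sin2kr\,\sin2k'r\,dr=\pi\min(k,k')$, and find
\begin{equation}\label{C0}
C_0(0)=\frac{\pi}{l}\Big\langle\frac1{\max(k,k')}\Big\rangle_f\ \ge\ \frac{\pi}{k_{\rm F}l}.
\end{equation}
Here $k$ and $k'$ are independent, and the inequality holds at zero temperature, when $k\le k_{\rm F}$.

For a single wave number, (\ref{C0}) is the $C_0$ correlation introduced by Shapiro \cite{c0} and identified with the variance of the local density of states in Ref.~\cite{tig}. It survives the sum over the Fermi sea because all the atoms at one point see the same nearby scatterers. For a step-like $f$ it equals $6\pi/(5k_{\rm F}l)$. At late times and fixed position, where $f\propto k^{-3/2}$ for $k<k_{\rm F}$, it equals $3\pi/(2k_{\rm F}l)$.

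By (\ref{C}), the normalized correlation function at coinciding points is
\begin{equation}
\frac{C}{\bar n^2}=-\frac1{g_s}+\Big(1-\frac1{g_s}\Big)C_0(0).
\end{equation}
For $g_s=2$ and $k_{\rm F}l=10$, the values used in Ref.~\cite{hs}, a step-like $f$ gives about $-0.31$ in place of $-0.5$. The root mean square contrast of the reproducible speckle is then about $0.6$, although higher orders need not be negligible at this disorder.

\section{Conclusions}

We have shown that the extended part of a large Fermi gas in the Anderson model relaxes locally to a function of the disordered Hamiltonian, at any fixed strength of disorder. All local density correlations outside the trap are then determined by one function of energy. The exchange hole of Ref.~\cite{hs} is one of three terms in the exact pair correlation (\ref{C}). The other two come from the fluctuations of the local spectral densities, and they persist for arbitrarily many atoms. The proof concerns only $\gamma_s$. It therefore applies also to an ideal Bose gas with bounded occupation numbers, with the signs in (\ref{wick}) omitted.

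The result has the following limitations. It is proved on a lattice and at typical, rather than all, positions and times. The limit of a large cloud is taken before that of a large expansion ratio, so neither a fixed number of atoms nor a condensate is covered. A singular continuous spectrum, if present, is controlled only through (\ref{main2}). The explicit formula (\ref{f}) requires the hypothesis (\ref{D}), and without it $f$ may be random. Finally, in two dimensions $\Sigma$ is expected to be empty, and the theorem does not describe the transient diffusion that precedes localization.

\end{document}
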